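\documentclass[reqno]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsfonts,bm}

\newcommand{\R}{\mathbb{R}} \newcommand{\Z}{\mathbb{Z}} \newcommand{\Q}{\mathbb{Q}}
\newcommand{\mc}{\mathcal}
\newcommand{\balph}{{\bm{\alpha}}} \newcommand{\bn}{{\bm{n}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A universal non-rectifiable window]{A single window for which every totally irrational cut-and-project set is non-rectifiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact window $W\subseteq\R$, equal to the closure of its interior and with countable boundary, such that no totally irrational hyperplane of dimension $d\ge2$ gives a cut-and-project set which is bi-Lipschitz equivalent to a lattice. Haynes recently obtained this conclusion for a specially constructed plane in $\R^3$, with a window adapted to it. In each codimension $n$ we also construct one window which has this effect on every lattice, apart from those with $d-1$ independent periods, for which it is impossible. Its boundary has Hausdorff dimension $n-1$, and for $n\ge2$ it is a topological ball. Finally, we show that a window in $\R$ with this stronger property must have uncountable boundary.
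\end{abstract}

\maketitle

\section{Introduction}

A Delone set in $\R^d$ is called \textit{rectifiable} when some bijection between it and $\Z^d$ is bi-Lipschitz (BL). The question of whether all Delone sets have this property goes back to Gromov \cite{Grom1993} and to Furstenberg. It was settled in the negative, for $d\ge2$, by Burago and Kleiner \cite{BuraKlei1998} and by McMullen \cite{McMu1998}. Attention then moved to the structured sets of aperiodic order. Primitive substitutions \cite{Solo2011} and linear repetitivity \cite{AlisCoroGamb2013} force rectifiability, whereas repetitivity alone does not \cite{CortNava2016}. A survey is given in \cite{SmilSolo2026}.

For cut-and-project sets the question was posed in \cite[Problem 3]{BuraKlei2002}, and again, for windows with boundary of measure zero, in \cite[Problem 2.8.2]{AdicEtal2016}. Burago and Kleiner \cite{BuraKlei2002} proved rectifiability for Diophantine planes in $\R^3$ and interval windows. Haynes, Kelly, and Weiss \cite[Theorem 1.1]{HaynKellWeis2014} proved it for almost every subspace, provided that the boundary of the window does not have full upper Minkowski dimension (see also \cite{KoivLaga2025}). For intervals the Diophantine hypothesis has now been removed, by Haynes \cite{Hayn2026b} for planes and by Coronel \cite{Coro2026} for hyperplanes of any dimension.

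The first counterexample with a regular window is due to Haynes \cite[Theorem 1]{Hayn2026a}. He found a totally irrational plane in $\R^3$, and a window with countable boundary, for which the cut-and-project set is not rectifiable. The plane and the window are built together, one coordinate of the slope being chosen so that the window selects prescribed families of strips. The construction therefore does not apply to a plane given in advance, and higher dimensions and codimensions are left open. We show that one window serves for all totally irrational planes at once, and in all dimensions.

We use the notation of \cite{Hayn2026a}. For $\balph\in\R^d$ put $\bn_\balph=(\alpha_1,\ldots,\alpha_d,-1)$, let $\pi_\balph$ be the orthogonal projection of $\R^{d+1}$ onto the hyperplane $V_\balph=\bn_\balph^\perp$, and set
\[
Y_\balph(W)=\{\pi_\balph(z):z\in\Z^{d+1},\ \langle z,\bn_\balph\rangle\in W\}.
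\]

\begin{theorem}\label{thm.Main}
There is a compact set $W\subseteq(0,1)$, equal to the closure of its interior and with $\partial W\subseteq\Q$, which has the following property. For every $d\ge2$, every $\balph\in\R^d\setminus\Q^d$, and every $t\in\R$, the Delone set $Y_\balph(W+t)$ is rectifiable if and only if
\[
\dim_\Q(\Q+\Q\alpha_1+\cdots+\Q\alpha_d)=2.
\]
In particular, whenever $1,\alpha_1,\ldots,\alpha_d$ are linearly independent over $\Q$:
\begin{itemize}
\item[(i)] No $z\in\Z^{d+1}$ has $\langle z,\bn_\balph\rangle\in\partial W$, and
\item[(ii)] The set $Y_\balph(W)$ is not BL equivalent to any lattice in $V_\balph$.
\end{itemize}
\end{theorem}

For $d=2$ the last statement is Haynes's theorem with `there exists $\balph$' replaced by `for every $\balph$', and with a window which does not depend on $\balph$.

Our second result covers all Euclidean cut-and-project schemes. Write points of $\R^d\times\R^n$ as $\gamma=(\gamma_1,\gamma_2)$. We call a lattice $\mc L\subseteq\R^d\times\R^n$ \textit{admissible} if $\gamma\mapsto\gamma_1$ is injective on $\mc L$ and $\{\gamma_2:\gamma\in\mc L\}$ is dense in $\R^n$. Put
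\[
Y(\mc L,W)=\{\gamma_1:\gamma\in\mc L,\ \gamma_2\in W\}.
\]
The \textit{periods} of $\mc L$ are its elements with $\gamma_2=0$, and $r(\mc L)$ denotes the rank of the group which they form.

\begin{theorem}\label{thm.All}
For every $n\ge1$ there is a compact set $W\subseteq\R^n$ with the following properties:
\begin{itemize}
\item[(i)] $W$ is the closure of its interior, $\partial W$ has Hausdorff dimension $n-1$, and if $n\ge2$ then $W$ is homeomorphic to a closed ball.
\item[(ii)] For every $d\ge2$, every admissible lattice $\mc L\subseteq\R^d\times\R^n$, and every $t\in\R^n$, the Delone set $Y(\mc L,W+t)$ is rectifiable if and only if $r(\mc L)\ge d-1$.
\end{itemize}
\end{theorem}

These statements are sharp in several respects. The exceptional lattices are unavoidable, since with $d-1$ independent periods every window gives a rectifiable set (Lemma \ref{lem.Periodic}). No bounded set with nonempty interior has a boundary of Hausdorff dimension less than $n-1$. By the theorem of Haynes, Kelly, and Weiss, Hausdorff dimension cannot be replaced by upper Minkowski dimension, and by Coronel's theorem $W$ cannot be connected when $n=1$.

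It remains to ask whether, for $n=1$, the window in Theorem \ref{thm.All} can have countable boundary. It cannot, and the reason is that rational differences between boundary points are essential to Theorem \ref{thm.Main}.

\begin{theorem}\label{thm.Converse}
Let $W\subseteq\R$ be a compact set with nonempty interior.
\begin{itemize}
\item[(i)] If no two distinct points of $\partial W$ differ by a rational number, then there is an $\balph\in\R^2$, with $1,\alpha_1,\alpha_2$ linearly independent over $\Q$, such that $Y_\balph(W+t)$ is rectifiable for every $t\in\R$.
\item[(ii)] If $\partial W$ is countable, then there is an admissible lattice $\mc L\subseteq\R^2\times\R$, with $r(\mc L)=0$, such that $Y(\mc L,W+t)$ is rectifiable for every $t\in\R$.
\end{itemize}
\end{theorem}

The boundary which we construct for Theorem \ref{thm.Main} has infinitely many accumulation points, and we have not determined whether finitely many could suffice. One is enough for any prescribed hyperplane, and also for almost all hyperplanes simultaneously (see the end of Section \ref{sec.Proof}).

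From \cite{Hayn2026a} we take the overall design of the window: it has a separate piece for each BL constant $L$, and the pieces shrink to a point. The difficulty is that the lattice is now unknown. We cannot produce strips, and we cannot assume equidistribution at any scale fixed beforehand.

The first ingredient of the proof removes the need for both. Proposition \ref{prop.Finite} says that, if we are free to keep or delete each point of a set of positive density in a large cube, then some choice is incompatible with an $L$-BL bijection to $\Z^d$. Nothing is assumed about how these points, or the remaining points, are distributed. The underlying obstruction is that of Burago and Kleiner \cite{BuraKlei1998}.

The second ingredient provides this freedom. We build pieces whose translates cut out every subset of every $k$-point set of small diameter, however close together its points may be. Related independence properties have been used to study the entropy and tameness of model sets \cite{JageLenzOert2019,FuhrEtal2021}. Our pieces accumulate on a small compact set containing translates of all these $k$-point sets, of the kind introduced in \cite{ErdoKaku1957,DaviMarsTayl1960}. For Theorem \ref{thm.Main} this set must be replaced by a finite one. This is made possible by a Diophantine argument (Lemma \ref{lem.Dioph}): at infinitely many of our scales, the internal coordinates lie near a rational grid, to an accuracy comparable with the gaps which have to be resolved.

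Section \ref{sec.Reduction} disposes of the periodic case. Sections \ref{sec.Stretch} and \ref{sec.Finite} contain the obstruction, first for densities and then for finite sets. The pieces of the windows are built in Section \ref{sec.Tests}, and the Diophantine lemma is proved in Section \ref{sec.Dioph}. We prove Theorems \ref{thm.Main} and \ref{thm.All} in Section \ref{sec.Proof}, and Theorem \ref{thm.Converse} in Section \ref{sec.Converse}.

\noindent\textbf{Notation:} The symbol $|\cdot|$ denotes the Euclidean norm of a vector or the Lebesgue measure of a set, and $e_1,e_2,\ldots$ are the standard basis vectors. Cubes have sides parallel to the axes. A map is \textit{$L$-BL} if it changes each distance by a factor between $L^{-1}$ and $L$. A subset of $\R^d$ is \textit{$L$-rectifiable} if it has covering radius at most $L$ and admits an $L$-BL bijection onto $\Z^d$. A \textit{homothety} is a map $x\mapsto\xi+\ell x$ with $\ell>0$.

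\section{Reduction to lattices with at most $d-2$ periods}\label{sec.Reduction}

If $\mc L$ is admissible and $W$ is bounded with nonempty interior, then $Y(\mc L,W)$ is a Delone set \cite[Chapter 7]{BaakGrim2013}. Directly from the definition,
\begin{equation}\label{eqn.Translate}
Y(\mc L,W+\gamma_2)=Y(\mc L,W)+\gamma_1\qquad\text{for all }\gamma\in\mc L.
\end{equation}
The following fact is elementary (compare \cite[Proposition 2.4]{Coro2026}).

\begin{lemma}\label{lem.Periodic}
If $\mc L$ is admissible, $r(\mc L)\ge d-1$, and $W$ is bounded with nonempty interior, then $Y(\mc L,W)$ is rectifiable.
\end{lemma}
\begin{proof}
By \eqref{eqn.Translate}, after a linear change of coordinates the set is invariant under $\Z^{d-1}\times\{0\}$. List its points in $[0,1)^{d-1}\times\R$ as $y_j$, $j\in\Z$, in order of nondecreasing last coordinate. These last coordinates have bounded gaps, and boundedly many of them lie in any unit interval. So the bijection $y_j+(m,0)\mapsto(m,j)$ onto $\Z^d$ and its inverse distort distances by at most a constant factor and an additive constant. Both sets are uniformly discrete, so this bijection is BL.
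\end{proof}

Now let $\balph\in\R^d\setminus\Q^d$, and identify $V_\balph$ isometrically with $\R^d$. Then $Y_\balph(W)=Y(\mc L_\balph,W)$, where
\[
\mc L_\balph=\{(\pi_\balph(z),\langle z,\bn_\balph\rangle):z\in\Z^{d+1}\}.
\]
Since some $\alpha_i$ is irrational, $\mc L_\balph$ is admissible, and
\[
r(\mc L_\balph)=d+1-\dim_\Q(\Q+\Q\alpha_1+\cdots+\Q\alpha_d).
\]
Since $|\bn_\balph|\ge1$, the element $\gamma\in\mc L_\balph$ corresponding to $z$ satisfies $|z|\le|\gamma|$.

Lemma \ref{lem.Periodic} thus proves the `if' statements of Theorems \ref{thm.Main} and \ref{thm.All}. Part (i) of Theorem \ref{thm.Main} follows from $\partial W\subseteq\Q\cap(0,1)$, because under the stated independence $\langle z,\bn_\balph\rangle$ is either irrational or an integer. What is left is to construct the windows and to prove non-rectifiability when $r(\mc L)\le d-2$.

\section{Stretched segments}\label{sec.Stretch}

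Let $\mc J_L\subseteq L^\infty(\R^d)$ be the set of Jacobians $J\Phi=|\det D\Phi|$ of $L$-BL homeomorphisms $\Phi$ of $\R^d$. It is invariant under precomposition with similarities. For $X\subseteq\R^d$ and $R>0$ write
\[
\mu_R(X)=R^{-d}\sum_{x\in X}\delta_{x/R}.
\]
We need two standard compactness facts, the second of which comes from \cite[Lemma 2.1]{BuraKlei1998}.

\begin{lemma}\label{lem.Compact}
\begin{itemize}
\item[(i)] A sequence of $L$-BL homeomorphisms $\Phi_j$ of $\R^d$ with $\Phi_j(0)=0$ has a subsequence converging locally uniformly to an $L$-BL homeomorphism $\Phi$, and along it $J\Phi_j\to J\Phi$ weak-$*$. In particular $\mc J_L$ is weak-$*$ sequentially compact.
\item[(ii)] If the sets $\Lambda_j$ are $L$-rectifiable and $R_j\to\infty$, then a subsequence of $\mu_{R_j}(\Lambda_j)$ converges vaguely to a measure with density in $\mc J_L$.
\end{itemize}
\end{lemma}
\begin{proof}
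For (i), apply the Arzel\`a--Ascoli theorem to the maps and their inverses, and use $\int\varphi\,J\Phi_j=\int\varphi\circ\Phi_j^{-1}$ for $\varphi\in C_c(\R^d)$.

For (ii), choose $L$-BL bijections $g_j:\Z^d\to\Lambda_j$ with $|g_j(0)|\le L$. Extend the maps $u\mapsto g_j(R_ju)/R_j$ from $R_j^{-1}\Z^d$ to uniformly Lipschitz maps of $\R^d$. A subsequence converges locally uniformly to an $L$-BL map $h$, which is onto because the sets $R_j^{-1}\Lambda_j$ have covering radii tending to $0$. The integrals of $\varphi\in C_c(\R^d)$ against $\mu_{R_j}(\Lambda_j)$ are Riemann sums converging to $\int\varphi\circ h=\int\varphi\,J(h^{-1})$.
\end{proof}

To allow for periods, we need densities outside $\mc J_L$ which depend on only two of the $d$ variables. The proof is the stretching argument of \cite[Section 3]{BuraKlei1998}, with an extremal choice in place of the iteration.

\begin{proposition}\label{prop.Density}
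Let $d\ge2$, $L\ge1$, and $0\le a<b$. There is a measurable function $\rho:\R^d\to[a,b]$, depending only on $x_1$ and $x_2$, which is not in $\mc J_L$.
\end{proposition}
\begin{proof}
Suppose that the class $\mc R$ of all such functions is contained in $\mc J_L$. Call a segment \textit{horizontal} if it is parallel to $e_1$, and define the \textit{stretch} of $[x,y]$ under $\Phi$ to be $|\Phi(x)-\Phi(y)|/|x-y|$. Let $\sigma(\Phi)$ be the supremum of the stretches of horizontal segments, and put
\[
s=\sup_{\rho\in\mc R}\ \min\{\sigma(\Phi):\Phi\text{ is an $L$-BL homeomorphism with }J\Phi=\rho\}.
\]
The minimum exists by Lemma \ref{lem.Compact}(i), since $\sigma$ is lower semicontinuous. Let $w:\R\to\R$ have period $2$, with $w=a$ on $[0,1)$ and $w=b$ on $[1,2)$.

\noindent\emph{Step 1: a maximally stretched segment.} Fix an integer $N\ge1$ and $\epsilon>0$, and choose $\rho\in\mc R$ for which the above minimum exceeds $s-\epsilon$. Define $\rho_j\in\mc R$ by
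\[
\rho_j(x)=\begin{cases}w(j^3x_1)&\text{if }\dist(x_2,j^{-1}\Z)<j^{-2},\\ \rho(x)&\text{otherwise.}\end{cases}
\]
Choose $L$-BL homeomorphisms $\Phi_j$ with $\Phi_j(0)=0$, $J\Phi_j=\rho_j$, and $\sigma(\Phi_j)\le s$. Along a subsequence $\Phi_j\to\Phi$, and $J\Phi=\rho$ because $\rho_j\to\rho$ weak-$*$. So $\Phi$ stretches some horizontal segment by more than $s-\epsilon$.

For large $j$ in the subsequence, $\Phi_j$ does the same to a nearby horizontal segment whose endpoints have $x_1\in2Nj^{-3}\Z$ and $x_2\in j^{-1}\Z$. Cut this segment into pieces of length $2Nj^{-3}$. By the triangle inequality one of them, with left endpoint $\xi_j$, has stretch greater than $s-\epsilon$. The map
\[
u\mapsto j^3\big(\Phi_j(\xi_j+j^{-3}u)-\Phi_j(\xi_j)\big)
\]
has Jacobian $w(u_1)$ for $|u_2|<j$. Pass to a limit as $j\to\infty$, and then as $\epsilon\to0$, and compose with an orthogonal map. We obtain an $L$-BL homeomorphism $\Psi_N$ with
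\[
J\Psi_N(u)=w(u_1),\quad\sigma(\Psi_N)\le s,\quad\Psi_N(0)=0,\quad\Psi_N(2Ne_1)=2Nse_1.
\]

\noindent\emph{Step 2: rigidity.} For $u'\in[0,1]^{d-1}$, the bound $|\partial_1\Psi_N|\le s$ gives
\[
\int_0^{2N}|\partial_1\Psi_N(u_1,u')-se_1|^2\,du_1\le2s\big(2Ns-\langle\Psi_N(2N,u')-\Psi_N(0,u'),e_1\rangle\big),
\]
and the right-hand side is at most $4sL\sqrt d$. Hence the integral of $|\partial_1\Psi_N-se_1|^2$ over one of the $N$ boxes $[2i,2i+2]\times[0,1]^{d-1}$, $0\le i<N$, is $O(1/N)$. Translate this box to the origin and let $N\to\infty$. A limit $\Psi$ has Jacobian $w(u_1)$ and satisfies $\partial_1\Psi=se_1$ on $[0,2]\times[0,1]^{d-1}$. The images under $\Psi$ of the two unit cubes in this box are therefore translates of each other. But they have volumes $a$ and $b$, a contradiction.
\end{proof}

\section{From densities to finite sets}\label{sec.Finite}

Let $M$ be a subspace of $\R^d$. A subset $S$ of a set $G\subseteq\R^d$ is \textit{$M$-saturated} if no point of $S$ differs from a point of $G\setminus S$ by an element of $M$. The next result plays the role of the finite-scale obstruction in \cite[Section 4]{Hayn2026a}, but it involves no prescribed pattern.

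\begin{proposition}\label{prop.Finite}
Let $d\ge2$, $L\ge1$, and $c>0$. For all sufficiently large $R$ the following holds. Let $X$ and $G$ be disjoint finite subsets of $[0,R)^d$ with $\#G\ge cR^d$, and let $M\subseteq\R^d$ be a subspace of dimension at most $d-2$. Then there is an $M$-saturated subset $S\subseteq G$ such that no $L$-rectifiable set $\Lambda$ satisfies
\[
\Lambda\cap[0,R)^d=X\cup S.
\]
\end{proposition}
\begin{proof}
Suppose that this fails for $R_j,X_j,G_j,M_j$, with $R_j\to\infty$. Taking $S=G_j$ shows that distinct points of $X_j\cup G_j$ are at distance at least $1/L$. After passing to a subsequence, $\mu_{R_j}(X_j)$ and $\mu_{R_j}(G_j)$ therefore converge weakly to measures on $[0,1]^d$ with bounded densities $f$ and $g$, and $\int g\ge c$. Choose linear maps $p_j:\R^d\to\R^2$, with orthonormal rows, which vanish on $M_j$. We may assume that $p_j\to p$.

Let $E\subseteq\R^2$ be a finite union of rectangles. The set $S_j=G_j\cap p_j^{-1}(R_jE)$ is $M_j$-saturated, so $X_j\cup S_j$ is the intersection of $[0,R_j)^d$ with an $L$-rectifiable set. Since $p^{-1}(\partial E)$ is null, $\mu_{R_j}(S_j)$ converges to the measure with density $g\cdot(1_E\circ p)$. By Lemma \ref{lem.Compact}(ii), the function
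\begin{equation}\label{eqn.Family}
f+g\cdot(h\circ p)
\end{equation}
agrees on $(0,1)^d$ with an element of $\mc J_L$ when $h=1_E$. Every measurable $h:\R^2\to[0,1]$ is a weak-$*$ limit of a sequence of such indicator functions. By Lemma \ref{lem.Compact}(i), the same conclusion holds for every such $h$.

Let $x_0\in(0,1)^d$ be a Lebesgue point of $f$ and $g$ with $g(x_0)>0$. Given $h$, use $h((\,\cdot-px_0)/\tau)$ in \eqref{eqn.Family}, and substitute $x=x_0+\tau u$. We find that
\[
f(x_0+\tau u)+g(x_0+\tau u)h(pu)
\]
agrees, for $u\in\tau^{-1}((0,1)^d-x_0)$, with an element of $\mc J_L$. Letting $\tau\to0$ shows that $f(x_0)+g(x_0)\,h\circ p\in\mc J_L$. After an orthogonal change of coordinates, this contradicts Proposition \ref{prop.Density} with $a=f(x_0)$ and $b=f(x_0)+g(x_0)$.
\end{proof}

\section{Tests, and families of signed cubes}\label{sec.Tests}

Let $O\subseteq\R^n$ be open. A \textit{$(k,\epsilon)$-test in $O$} is a triple $(F_+,F_-,I)$ such that $F_+$ and $F_-$ are disjoint sets whose union $F$ has at most $k$ points, $I$ is an open cube of side $\epsilon$, and $F+I\subseteq O$. The test is \textit{$\delta$-separated} if $|y-y'|\ge\delta$ for all $y\in F_+$ and $y'\in F_-$. A closed set $W$ \textit{passes} the test if there is a $t\in I$ with
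\[
F_++t\subseteq\intr W\quad\text{and}\quad(F_-+t)\cap W=\emptyset.
\]
The set of such $t$ is open.

A \textit{signed family} is a collection of pairwise disjoint closed cubes, each marked positive or negative. It passes the test if, for some $t\in I$, every point of $F_\pm+t$ is interior to a cube of sign $\pm$. In that case the test is also passed by every closed set which contains the positive cubes and misses the interiors of the negative ones. Note that to pass a test it is enough to pass one with the same sets $F_\pm$ and a smaller cube $I'\subseteq I$.

\begin{lemma}\label{lem.Avoid}
Let $Z\subseteq\R^n$ be compact, with $k|Z|<a^n$. There is an $\epsilon\in(0,a)$ such that, for every set $F$ of at most $k$ points, every open cube of side $a$ contains an open cube $I$ of side $\epsilon$ with $(F+I)\cap Z=\emptyset$.
\end{lemma}
\begin{proof}
Choose $\epsilon$ so that $Z'=Z+[-\epsilon,\epsilon]^n$ satisfies $k|Z'|<(a-\epsilon)^n$. The possible centers of $I$ fill a cube of side $a-\epsilon$, so one of them lies outside $Z'-F$.
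\end{proof}

\begin{lemma}\label{lem.Separated}
Let $O\subseteq\R^n$ be bounded and open, let $k\ge1$, and let $\epsilon,\delta>0$. There is a finite signed family of cubes in $O$, with rational vertices, which passes every $\delta$-separated $(k,\epsilon)$-test in $O$.
\end{lemma}
\begin{proof}
Let $h<\min(\epsilon/8,\delta/\sqrt n)$ be a small positive rational. For $z\in\Z^n$ let $Q_z$ be the closed cube with center $hz$ and side $(1-\frac1{2k})h$. Keep those cubes which lie in $O$, and give them independent, uniformly random signs.

Consider a $\delta$-separated test. There is a $t_0$, within $h$ of the center of $I$ in each coordinate, such that every point of $F+t_0$ is interior to some $Q_z$. Indeed, in each coordinate each point rules out a proportion $1/(2k)$ of the values modulo $h$. Let $T_\pm\subseteq\Z^n$ index the cubes which contain points of $F_\pm+t_0$. These two sets are disjoint, and their union $T$ has at most $k$ elements.

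For integers $0\le j\le\epsilon/(4h)$ we have $t_0+jhe_1\in I$, and the cubes indexed by $T+je_1$ lie in $F+I\subseteq O$. Since $\#(T-T)\le k^2$, we can greedily select at least $\epsilon/(4k^2h)$ values of $j$ for which the sets $T+je_1$ are pairwise disjoint. For each of them, independently, the cubes indexed by $T_\pm+je_1$ all have sign $\pm$ with probability at least $2^{-k}$. So the probability that no $j$ succeeds is at most
\[
(1-2^{-k})^{\epsilon/(4k^2h)}.
\]
This event depends only on the pair $(T_+,T_-)$, and only $O(h^{-nk})$ pairs arise. For small $h$, some choice of signs therefore passes all of the tests.
\end{proof}

To pass tests with arbitrarily small separation, we apply Lemma \ref{lem.Separated} in infinitely many disjoint open sets. We first do this for $n=1$ and a restricted class of tests. Call a test \textit{$q$-rational} if there are $\delta>0$ and $y_0\in\R$ such that the test is $\delta$-separated and every point of $F$ is within $q\delta$ of $y_0+q^{-1}\Z$.

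\begin{lemma}\label{lem.Rational}
Let $A\subseteq\R$ be a bounded open interval, let $k\ge1$ and $\epsilon>0$, and let $q>2/\epsilon$ be an integer. There is a compact set $U\subseteq\overline A$, equal to the closure of its interior and with $\partial U\subseteq\Q$, which passes every $q$-rational $(k,\epsilon)$-test in $A$.
\end{lemma}
\begin{proof}
Put $\eta_i=q2^{-i}$. Choose $i_0$ so large that $16\eta_{i_0}<1/q$ and that the set
\[
Z=\overline A\cap\big([0,16\eta_{i_0}]+q^{-1}\Z\big)
\]
satisfies $k|Z|<\epsilon$. The open sets
\[
O_*=A\setminus Z\quad\text{and}\quad O_i=A\cap\big((8\eta_i,16\eta_i)+q^{-1}\Z\big)\quad(i\ge i_0)
\]
are pairwise disjoint. Let $\epsilon'$ be given by Lemma \ref{lem.Avoid} for $Z$, $k$, and $a=\epsilon$. By Lemma \ref{lem.Separated}, choose a finite signed family in $O_*$ which passes the $2^{-i_0}$-separated $(k,\epsilon')$-tests in $O_*$. For each $i\ge i_0$, choose one in $O_i$ which passes the $2^{-i}$-separated $(k,4\eta_i)$-tests in $O_i$. Let $U$ be the closure of the union of all of the positive intervals. These intervals have rational endpoints and accumulate only at points of $q^{-1}\Z$, so $\partial U\subseteq\Q$.

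Consider a $q$-rational test, with parameters $\delta$ and $y_0$. If $\delta\ge2^{-i_0}$, then by shrinking $I$ we obtain a $(k,\epsilon')$-test in $O_*$, which is passed. Otherwise $2^{-i}\le\delta<2^{1-i}$ for some $i>i_0$, and $F$ lies within $2\eta_i$ of $y_0+q^{-1}\Z$. Since $\epsilon>2/q$, the interval $I$ contains a component $I'$ of the set $(10\eta_i,14\eta_i)-y_0+q^{-1}\Z$. Then $(F_+,F_-,I')$ is a $2^{-i}$-separated $(k,4\eta_i)$-test in $O_i$, which is again passed.
\end{proof}

For general tests, the grid $q^{-1}\Z$ is replaced by a set of the kind studied in \cite{DaviMarsTayl1960}.

\begin{lemma}\label{lem.Carrier}
Let $A\subseteq\R^n$ be an open cube, let $k\ge1$, and let $\epsilon>0$. There is a compact set $C\subseteq A$, of Hausdorff dimension zero, with the following property. For every $(k,\epsilon)$-test in $A$ there is a $t$, within $\epsilon/4$ of the center of $I$ in each coordinate, such that $F+t\subseteq C$.
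\end{lemma}
\begin{proof}
Put $s_1=\min(\epsilon,1)/4$, $s_{j+1}=s_j^{j+1}$, and $D_j=s_j\Z^n+[0,2s_{j+1}]^n$. Let $A'$ be the set of points of $A$ at distance at least $\epsilon/4$ from $\partial A$, and define
\[
C=\bigcup_{i=1}^k\Big(A'\cap\bigcap_{j\equiv i\bmod k}D_j\Big).
\]
Each of the $k$ sets in this union is covered, for infinitely many $j$, by $O(s_j^{-n})$ cubes of side $2s_j^{j+1}$. So $C$ has dimension zero.

Given a test with $F\ne\emptyset$, list $F$ as $y_1,\ldots,y_k$, allowing repetitions. Let $I_1$ be the closed cube of side $2s_1$ concentric with $I$. Suppose that $I_j$ is a closed cube of side $2s_j$, and let $i\equiv j\bmod k$. Since $2s_{j+1}\le s_j$, there is a closed cube $I_{j+1}\subseteq I_j$ of side $2s_{j+1}$ with $y_i+I_{j+1}\subseteq D_j$. The common point $t$ of these cubes has the required property.
\end{proof}

\begin{lemma}\label{lem.AllTests}
Let $A\subseteq\R^n$ be an open cube, let $k\ge1$, and let $\epsilon>0$.
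\begin{itemize}
\item[(i)] If $n=1$, there is a compact set $U\subseteq\overline A$, equal to the closure of its interior and with boundary of Hausdorff dimension zero, which passes every $(k,\epsilon)$-test in $A$.
\item[(ii)] Suppose that $n\ge2$ and that the center of $A$ lies on the boundary of $H=\{y\in\R^n:y_n\le0\}$. Then there is a homeomorphism $g$ of $\R^n$, equal to the identity outside $A$, such that $g(H)$ passes every $(k,\epsilon)$-test in $A$ and $g(\partial H)$ has Hausdorff dimension $n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C$ be as in Lemma \ref{lem.Carrier}. Its coordinate projections are null, so every cubical grid has a translate whose hyperplanes miss $C$. Take a fine grid of this kind, keep the cubes which meet $C$, and shrink them slightly. This covers $C$ by the interiors of finitely many disjoint closed cubes, which can be made arbitrarily small and placed inside any given neighborhood of $C$.

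\noindent\emph{Step 1: the signed families.} Put $N_0=\overline A$. Given $N_i$ with $C\subseteq\intr N_i$, choose $\eta_i\in(0,\epsilon/2)$ with $C+[-\eta_i,\eta_i]^n\subseteq\intr N_i$. Let $N_{i+1}\subseteq\intr N_i$ be the union of a cover as above, by cubes of side at most $2^{-i-1}$, with $k|N_{i+1}|<\eta_i^n$. Then $\bigcap_iN_i=C$.

Let $\epsilon_i$ be given by Lemma \ref{lem.Avoid} for $Z=N_{i+1}$, $k$, and $a=\eta_i$. By Lemma \ref{lem.Separated}, there is a finite signed family $\mc F_i$ in $O_i=(\intr N_i)\setminus N_{i+1}$ which passes all $2^{-i}$-separated $(k,\epsilon_i)$-tests in $O_i$.

Any $(k,\epsilon)$-test in $A$ is $2^{-i}$-separated for some $i$. Let $t$ be as in Lemma \ref{lem.Carrier}. The open cube $I'$ with center $t$ and side $\eta_i$ lies in $I$, and $F+I'\subseteq\intr N_i$. Shrinking $I'$ by Lemma \ref{lem.Avoid} gives a $(k,\epsilon_i)$-test in $O_i$. Thus the signed family $\bigcup_i\mc F_i$ passes every $(k,\epsilon)$-test in $A$. Its cubes accumulate only on $C$, so for $n=1$ the closure of the union of its positive intervals satisfies (i).

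\noindent\emph{Step 2: moving a half-space.} Let $n\ge2$. We use `lower' and `upper' with reference to the last coordinate. Let $Q$ be one of the cubes of $N_i$, and let $Q_1,\ldots,Q_m$ be the cubes of $N_{i+1}$ and of $\mc F_i$ inside it. They are disjoint and interior to $Q$. Choose disjoint closed cubes $Q_1',\ldots,Q_m'$ interior to $Q$, of at most half its side, as follows. The cube $Q_j'$ lies in the open lower half of $Q$ if $Q_j$ is positive, and in the open upper half if $Q_j$ is negative. If $Q_j$ is a cube of $N_{i+1}$, then $Q_j'$ is centered on the hyperplane separating the two halves.

There is a diffeomorphism of $Q$, equal to the identity near $\partial Q$, which maps each $Q_j'$ onto $Q_j$ by a homothety. To see this, note that the space of $m$-tuples of distinct points of $\intr Q$ is connected, since $n\ge2$. So we can contract the cubes $Q_j'$, slide them disjointly to the centers of the $Q_j$, and expand them again. The isotopy extension theorem \cite[Chapter 8]{Hirs1976} extends this motion to $Q$. Doing this in every cube of $N_i$ gives a diffeomorphism $\varphi_i$ of $\R^n$ which is the identity outside $N_i$.

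Put $g_0=\mathrm{id}$ and $g_{i+1}=\varphi_i\circ g_i$. By induction, $g_i^{-1}$ maps each cube $Q$ of $N_i$, by a homothety, onto a cube centered on $\partial H$ whose side is at most $2^{-i}$ times that of $A$. Hence $g_i(H)\cap Q$ is the lower half of $Q$. It follows that $g_{i+1}(H)$ contains the positive cubes of $\mc F_i$ and misses the negative ones.

For $i'\ge i$, the maps $g_{i'}$ and $g_i$ agree outside $g_i^{-1}(N_i)$, and both send $g_i^{-1}(Q)$ onto $Q$ for each cube $Q$ of $N_i$. So both $g_i$ and $g_i^{-1}$ converge uniformly, and the limit $g$ of the $g_i$ is a homeomorphism with $g^{-1}=g_i^{-1}$ outside $N_i$. Therefore $g(H)$ contains all of the positive cubes and misses all of the negative ones. Finally, $g(\partial H)$ lies in the union of $C$ and the smooth hypersurfaces $g_i(\partial H)$. This proves (ii).
\end{proof}

\section{Approximation by rational hyperplanes}\label{sec.Dioph}

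The next lemma will show that, for the lattices $\mc L_\balph$, rational tests are sufficient. It is important that the numbers $Q_L$ do not depend on $d$ or $\balph$.

\begin{lemma}\label{lem.Dioph}
Let $2\le k_1\le k_2\le\cdots$ be integers, and put
\[
K_L=k_{L+1}^{\,L}\quad\text{and}\quad Q_L=\big(LK_L^{L+1}\big)!\,.
\]
Let $d\ge2$, and let $\balph\in\R^d\setminus\Q^d$ satisfy $r(\mc L_\balph)\le d-2$. Then for infinitely many $L$ there is a $\delta>0$ with the following properties:
\begin{itemize}
\item[(i)] The vectors $z\in\Z^{d+1}$ with $|z|\le k_L$ and $|\langle z,\bn_\balph\rangle|<\delta$ span a subspace of dimension at most $d-2$.
\item[(ii)] For every $z\in\Z^{d+1}$ with $|z|\le k_L$, the number $\langle z,\bn_\balph\rangle$ is within $Q_L\delta$ of $Q_L^{-1}\Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\ell(z)=\langle z,\bn_\balph\rangle$. For $j\le d$ and $K\ge1$, let $\psi_j(K)$ be the least number $\psi$ for which there are $j$ linearly independent integer vectors with $|z|\le K$ and $|\ell(z)|\le\psi$. The hypothesis on $\balph$ says that $\psi_{d-1}(K)>0$ for all $K$. Dirichlet's theorem, applied to each $\alpha_i$ separately, gives independent vectors of the form $q_ie_i+p_ie_{d+1}$ which show that $\psi_d(K)=O_\balph(1/K)$.

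We will use Cramer's rule in the following form. If $z_1,\ldots,z_j$ are independent integer vectors of norm at most $K$, then there is an integer $1\le D\le K^j$ such that every integer vector $z$ in their span can be written as
\begin{equation}\label{eqn.Cramer}
z=D^{-1}\sum_{i=1}^jc_iz_i,\qquad c_i\in\Z,\quad|c_i|\le|z|K^{j-1}.
\end{equation}

\noindent\emph{Step 1: choice of $L$.} We claim that
\begin{equation}\label{eqn.Jump}
\psi_d(K_L)\le\psi_{d-1}(k_L)
\end{equation}
for infinitely many $L$. Suppose that this fails for all large $L$. Let $M_L$ be the span of the integer vectors with $|z|\le k_L$ and $|\ell(z)|\le\psi_{d-1}(k_L)$, so that $\dim M_L\ge d-1$. For large $L$, the generators of both $M_L$ and $M_{L+1}$ satisfy $|z|\le K_L$ and $|\ell(z)|<\psi_d(K_L)$. Hence $\dim(M_L+M_{L+1})\le d-1$, and so $M_L$ is eventually a fixed subspace $M$ of dimension $d-1$. For any fixed integer vector $z\in M$, formula \eqref{eqn.Cramer} gives
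\[
|\ell(z)|\le d\,|z|\,k_L^{d-2}\,\psi_d(K_L)=O\big(k_L^{d-2}/K_L\big),
\]
which tends to $0$. Thus $\ell$ vanishes on $M$, contradicting $r(\mc L_\balph)\le d-2$.

\noindent\emph{Step 2: the rational grid.} Let $L\ge d$ satisfy \eqref{eqn.Jump}, and put $\delta=\psi_{d-1}(k_L)$ and $K=K_L$. Part (i) holds by the definition of $\psi_{d-1}$. By \eqref{eqn.Jump}, there are independent integer vectors $z_1,\ldots,z_d$ with $|z_i|\le K$ and $|\ell(z_i)|\le\delta$. Recall that $\ell(e_{d+1})=-1$.

If $e_{d+1}$ lies in the span of these vectors, then \eqref{eqn.Cramer} gives $1\le dK^{d-1}\delta\le Q_L\delta$, and (ii) is trivial. Otherwise we apply \eqref{eqn.Cramer} to the basis $z_1,\ldots,z_d,e_{d+1}$. For $|z|\le k_L$ it shows that $\ell(z)$ is within $dK^{d+1}\delta$ of $D^{-1}\Z$, where $D\le K^{d+1}$. Since $D$ divides $Q_L$ and $dK^{d+1}\le Q_L$, this proves (ii).
\end{proof}

\section{The windows: proofs of Theorems \ref{thm.Main} and \ref{thm.All}}\label{sec.Proof}

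\noindent\emph{The scales.} Fix $n\ge1$, and put $a_1=1/16$ and $R_0=1$. Given $a_L$, choose an integer $R_L\ge\max(L+1,R_{L-1})$ such that Proposition \ref{prop.Finite} holds with the parameters $L$, $c=a_L^n/L$, and $R=R_L$ in each of the dimensions $2\le d\le L$. Put $k_L=R_L^{L+1}$, and let $a_{L+1}$ be the reciprocal of a positive integer, with
\begin{equation}\label{eqn.Scales}
k_L(8a_{L+1})^n<a_L^n.
\end{equation}
These sequences are fixed before any part of the window is chosen. The open cubes
\[
A_L=(2a_L,4a_L)\times(-a_L,a_L)^{n-1}
\]
have disjoint closures and converge to the origin.

\noindent\emph{The construction.} We start from a compact set $W_0\subseteq[-1,1]^n$ containing $0$, and we choose compact sets $W_L\subseteq\overline{A_L}$ in turn. All of these sets will have boundaries of measure zero. Suppose that $W_0,\ldots,W_{L-1}$ have been chosen, and put
\[
Z_L=[-4a_{L+1},4a_{L+1}]^n\cup\bigcup_{1\le i\le L}\partial A_i\cup\bigcup_{0\le i<L}\partial W_i.
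\]
By \eqref{eqn.Scales} we have $k_L|Z_L|<a_L^n$. Let $\epsilon_L$ be given by Lemma \ref{lem.Avoid} for $Z_L$, $k_L$, and $a_L$. The set $W_L$ is chosen next, in a way to be specified below, and it may depend on $\epsilon_L$. Finally, put
\[
W=\Big(W_0\setminus\bigcup_{L\ge1}A_L\Big)\cup\bigcup_{L\ge1}W_L.
\]
This is a compact subset of $[-1,1]^n$. It coincides with $W_L$ on $A_L$, and
\begin{equation}\label{eqn.Boundary}
\partial W\setminus A_L\subseteq Z_L\qquad\text{for every }L\ge1.
\end{equation}
The following lemma holds however the pieces are chosen.

\begin{lemma}\label{lem.Fail}
Let $d\ge2$, let $\mc L\subseteq\R^d\times\R^n$ be admissible, and suppose that $Y(\mc L,W-t_0)$ is a rectifiable Delone set for some $t_0\in\R^n$. Then the following holds for all sufficiently large $L$. Suppose that $\delta>0$, and that $M\subseteq\R^d$ is a subspace of dimension at most $d-2$ such that
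\begin{equation}\label{eqn.Resolve}
\gamma\in\mc L,\quad|\gamma|\le k_L,\quad|\gamma_2|<\delta\qquad\Longrightarrow\qquad\gamma_1\in M.
\end{equation}
Then there is a $\delta$-separated $(k_L,\epsilon_L)$-test in $A_L$ which $W_L$ does not pass. Moreover, it can be chosen so that
\[
F-F\subseteq\{\gamma_2:\gamma\in\mc L,\ |\gamma|\le k_L\}.
\]
\end{lemma}
\begin{proof}
Put $\Gamma=\mc L+(0,t_0)$ and $Y_t=\{\gamma_1:\gamma\in\Gamma,\ \gamma_2+t\in W\}$. By \eqref{eqn.Translate}, there is a dense set of $t\in\R^n$ for which $Y_t$ is a translate of $Y_0=Y(\mc L,W-t_0)$. Write $R=R_L$, and let
\[
P=\Gamma\cap\big([0,R)^d\times[-3,3]^n\big).
\]
For all large $L$ we have that $d\le L$, that $Y_0$ is $L$-rectifiable, and that the cardinality and diameter of $P$ are at most $k_L$. We also have that at least $R^d/L$ points of $P$ satisfy $\gamma_2\in[0,1)^n$, because the window $[0,1)^n-t_0$ gives a relatively dense set.

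Divide $[0,1)^n$ into $a_L^{-n}$ cubes of side $a_L$. One of them, say $B$, contains $\gamma_2$ for at least $a_L^nR^d/L$ points $\gamma\in P$. The vectors $t$ with $\overline B+t\subseteq A_L$ form an open cube of side $a_L$, contained in $[-2,2]^n$. By the choice of $\epsilon_L$, this cube contains an open cube $I$ of side $\epsilon_L$ such that
\[
(\gamma_2+I)\cap Z_L=\emptyset\qquad\text{for all }\gamma\in P.
\]
For $t\in I$, every point of $Y_t\cap[0,R)^d$ comes from a point of $P$.

Call $\gamma\in P$ \textit{free} if $\gamma_2+I\subseteq A_L$. Every $\gamma\in P$ with $\gamma_2\in B$ is free. If $\gamma$ is not free, then the connected set $\gamma_2+I$ misses $A_L$, because it misses $\partial A_L$. By \eqref{eqn.Boundary} it then misses $\partial W$, so it is either contained in $W$ or disjoint from $W$.

Let $G$ be the set of first coordinates $\gamma_1$ of the free points. Let $X$ be the set of first coordinates of the other points of $P$ for which $\gamma_2+I\subseteq W$. Since $\gamma\mapsto\gamma_1$ is injective on $\Gamma$, these sets are disjoint and $\#G\ge a_L^nR^d/L$. Let $S\subseteq G$ be the $M$-saturated set given by Proposition \ref{prop.Finite}, and put
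\[
F_+=\{\gamma_2:\gamma\text{ free},\ \gamma_1\in S\},\qquad F_-=\{\gamma_2:\gamma\text{ free},\ \gamma_1\notin S\}.
\]
If $\gamma$ and $\gamma'$ are free, with $\gamma_1\in S$ and $\gamma_1'\notin S$, then $\gamma_1-\gamma_1'\notin M$. Since $\gamma-\gamma'\in\mc L$ has norm at most $k_L$, condition \eqref{eqn.Resolve} gives $|\gamma_2-\gamma_2'|\ge\delta$. So $(F_+,F_-,I)$ is a $\delta$-separated $(k_L,\epsilon_L)$-test in $A_L$, and $F-F$ has the stated form.

If $W_L$ passed this test, then $Y_t\cap[0,R)^d=X\cup S$ would hold for all $t$ in a nonempty open set. For some such $t$ the set $Y_t$ is a translate of $Y_0$, and is therefore $L$-rectifiable. This contradicts the choice of $S$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.All}.} If $n=1$, take $W_0=\{0\}$, and let $W_L$ be the set given by Lemma \ref{lem.AllTests}(i) for $A_L$, $k_L$, and $\epsilon_L$. Each $W_L$ is nonempty, since it passes a test with $F_+\ne\emptyset$. So $W$ is the closure of its interior, and its boundary has dimension zero.

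If $n\ge2$, take $W_0=[-1,1]^{n-1}\times[-1,0]$ and $W_L=g^{(L)}(H)\cap\overline{A_L}$, where $g^{(L)}$ is given by Lemma \ref{lem.AllTests}(ii) for $A_L$, $k_L$, and $\epsilon_L$. Let $g$ be equal to $g^{(L)}$ on each $A_L$ and to the identity elsewhere. This is a homeomorphism of $\R^n$, because the cubes $A_L$ are disjoint and shrink to a point. We have $W=g(W_0)$, so $W$ is a topological ball and is the closure of its interior. Its boundary lies in $\partial W_0\cup\bigcup_Lg^{(L)}(\partial H)$, and so has dimension $n-1$. This proves (i).

In both cases $W_L$ passes every $(k_L,\epsilon_L)$-test in $A_L$. Let $\mc L$ be admissible with $r(\mc L)\le d-2$, and let $M\subseteq\R^d$ be the span of its periods. For each $L$, condition \eqref{eqn.Resolve} holds when $\delta$ is small enough. By Lemma \ref{lem.Fail}, no translate of $W$ gives a rectifiable set. Together with Lemma \ref{lem.Periodic}, this proves (ii).\qed

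\smallskip
\noindent\emph{Proof of Theorem \ref{thm.Main}.} Take $n=1$ and $W_0=\{0\}$. Let $Q_L$ be as in Lemma \ref{lem.Dioph} for the sequence $(k_L)$, and let $q_L>2/\epsilon_L$ be a multiple of $Q_L$. Let $W_L$ be the set given by Lemma \ref{lem.Rational} for $A_L$, $k_L$, $\epsilon_L$, and $q_L$. Each $W_L$ is nonempty, because tests with one point are $q_L$-rational. Thus $W\subseteq[0,1/4]$ is the closure of its interior, and $\partial W\subseteq\Q$.

Suppose that $r(\mc L_\balph)\le d-2$ and that some translate of $W$ gives a rectifiable set. Take a large $L$, and a number $\delta$, as in Lemma \ref{lem.Dioph}. Let $M$ be the image under $\pi_\balph$ of the subspace in part (i) of that lemma. Since $|z|\le|\gamma|$, condition \eqref{eqn.Resolve} holds, and Lemma \ref{lem.Fail} gives a $\delta$-separated test which $W_L$ does not pass. By Lemma \ref{lem.Dioph}(ii), every element of $F-F$ is within $q_L\delta$ of $q_L^{-1}\Z$. Taking $y_0\in F$, we see that the test is $q_L$-rational. This contradicts the choice of $W_L$. In view of Section \ref{sec.Reduction}, the window $W+1/2$ has all of the required properties.\qed

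\smallskip
We end the section with a remark on simpler windows. Take $W_0=\{0\}$, and let $W_L$ be the union of the positive cubes of a single family from Lemma \ref{lem.Separated}, for $A_L$, $k_L$, $\epsilon_L$, and some $\delta_L>0$. Then $W$ is a sequence of disjoint cubes together with its limit point. For any one admissible lattice with $r(\mc L)\le d-2$ we can choose the $\delta_L$ so that \eqref{eqn.Resolve} holds, and Lemma \ref{lem.Fail} then gives non-rectifiability.

The single choice $\delta_L=e^{-k_L}$ works for every admissible lattice whose nonzero elements satisfy $|\gamma_2|\ge c|\gamma|^{-\kappa}$ for some $c,\kappa>0$. This includes $\mc L_\balph$ for almost every $\balph$, and it is unaffected by dilating the internal space. By Theorem \ref{thm.Converse}(i), a suitable dilate of this window, for $n=1$, gives a non-rectifiable set for almost every plane in $\R^3$ and a rectifiable set for some totally irrational plane. So there are also windows for which the answer depends on the plane.

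\section{Rectifiable planes: proof of Theorem \ref{thm.Converse}}\label{sec.Converse}

Part (ii) follows from part (i). Indeed, if $\partial W$ is countable, then $\beta W$ satisfies the hypothesis of (i) for all but countably many $\beta>0$. We then take the lattice obtained from $\mc L_\balph$ by dividing internal coordinates by $\beta$.

For (i) we use a pair of Liouville numbers with interlaced denominators, as in Yoccoz's example \cite[Appendix 1]{Yocc1995}, and we flatten the density by shears in alternating directions. Shears are also used, for interval windows, in \cite{Hayn2026b,Coro2026}.

\noindent\emph{Choice of the plane.} The rational translates of $\partial W$ are pairwise disjoint, so $|\partial W|=0$. Define $f(y)=\#\{j\in\Z:y-j\in W\}$, and let $D$ be the image of $\partial W$ in $\R/\Z$. Then $f$ is a bounded function on $\R/\Z$ which is locally constant outside $D$. It is therefore Riemann integrable, with integral $|W|$. The compact set $D$ is disjoint from $D+j/q$ for $0<j<q$. So there is a $\theta(q)>0$ such that each coset of $q^{-1}\Z/\Z$ has at most one point within $\theta(q)$ of $D$.

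For $k\ge1$, the subscript $(k)$ will mean $1$ if $k$ is odd and $2$ if $k$ is even. We choose reduced fractions $p_k/q_k$, and nondegenerate closed intervals $I_k$, in the order
\[
p_1/q_1,\quad p_2/q_2,\quad I_1,\quad p_3/q_3,\quad I_2,\quad p_4/q_4,\quad I_3,\quad\ldots.
\]
For $k\ge3$ we take $p_k/q_k$ in the interior of $I_{k-2}$, and $I_k\subseteq I_{k-2}$. The interval $I_k$ is placed very close to $p_k/q_k$, without containing it. Let $\alpha_1$ and $\alpha_2$ be the common points of the odd-numbered and of the even-numbered intervals, and put $\delta_k=q_k\alpha_{(k)}-p_k$. With this order of choices we can arrange that $q_1\ge2$, that $q_{k+1}\ge(k+1)q_k$, and that
\begin{equation}\label{eqn.Liouville}
0<|\delta_{k+1}|\le|\delta_k|\le\min\big(q_{k+1}^{-2},\ \theta(q_{k+1})/2\big).
\end{equation}
For $0\le j<q_k$, the point $y+j\alpha_{(k)}$ is within $1/q_k$ of $y+jp_k/q_k$. By Riemann integrability, taking each $q_k$ large enough also ensures that
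\begin{equation}\label{eqn.Average}
\bigg|\frac1{q_k}\sum_{0\le j<q_k}f(y+j\alpha_{(k)})-|W|\bigg|\le2^{-k}|W|\qquad\text{for all }y.
\end{equation}

Suppose that $m_1\alpha_1+m_2\alpha_2\in\Z$ for some integers $m_1$ and $m_2$. Multiplying by $q_kq_{k+1}$ shows that $m_{(k)}q_{k+1}\delta_k+m_{(k+1)}q_k\delta_{k+1}$ is an integer, and by \eqref{eqn.Liouville} it vanishes for large $k$. Then $|m_{(k)}|\le|m_{(k+1)}|q_k/q_{k+1}$ for all large $k$, which forces $m_1=m_2=0$. So $1,\alpha_1,\alpha_2$ are linearly independent over $\Q$.

We also have, for every $y$, that
\begin{equation}\label{eqn.OneDefect}
\#\big\{0\le j<q_{k+1}:f(y+j\alpha_{(k+1)}+q_k\alpha_{(k)})\ne f(y+j\alpha_{(k+1)})\big\}\le1.
\end{equation}
Indeed, for such a $j$ the point $y+j\alpha_{(k+1)}$ is within $|\delta_k|$ of $D$. Hence $y+jp_{k+1}/q_{k+1}$ is within $|\delta_k|+|\delta_{k+1}|\le\theta(q_{k+1})$ of $D$, and this can happen for only one $j$.

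\noindent\emph{Averaging the density.} Fix $t\in\R$. For $m\in\Z^2$ and $x\in m+[0,1)^2$ put $\rho_0(x)=f(\langle\balph,m\rangle-t)$. This is the number of points $z=(m,z_3)\in\Z^3$ with $\langle z,\bn_\balph\rangle\in W+t$. For $k\ge1$ define
\[
\rho_k(x)=\frac1{q_k}\int_0^{q_k}\rho_{k-1}(x+se_{(k)})\,ds.
\]
The averaging operators commute, so \eqref{eqn.Average} gives
\begin{equation}\label{eqn.Flat}
\big|\rho_k-|W|\big|\le2^{-k}|W|.
\end{equation}
For $k\ge4$ we have averaged at least twice in each direction, so $\rho_k$ is of class $C^1$.

Let $k\ge4$. We describe the case when $k$ is odd; for even $k$ the coordinates are exchanged. Write $q=q_{k+1}$. By \eqref{eqn.OneDefect}, the integral of $|\rho_0(x+q_ke_1)-\rho_0(x)|$ over any vertical segment $J$ of length at most $q$ is at most $2\max f$. The same is true for $\rho_{k-1}$, which is an average of translates of $\rho_0$. Since $q_k\,\partial_1\rho_k(x)=\rho_{k-1}(x+q_ke_1)-\rho_{k-1}(x)$, we obtain
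\begin{equation}\label{eqn.Column}
\int_J|\partial_1\rho_k|\,dx_2\le\frac{2\max f}{q_k}.
\end{equation}

\noindent\emph{The shears.} Put
\[
G(x)=\int_0^{x_2}\rho_k(x_1,u)\,du\quad\text{and}\quad\tilde G(x)=\frac1q\int_0^qG(x_1,x_2+s)\,ds,
\]
so that $\partial_2G=\rho_k$ and $\partial_2\tilde G=\rho_{k+1}$. The equation $\tilde G(x_1,\phi(x))=G(x)$ defines a $C^1$ diffeomorphism $\Phi_k(x)=(x_1,\phi(x))$ of the plane. Since $G$ is increasing in $x_2$, we have $\phi(x)\le x_2\le\phi(x)+q$. Differentiating the defining equation gives
\begin{align*}
\rho_{k+1}(\Phi_k(x))\,\partial_2\phi(x)&=\rho_k(x),\\
\rho_{k+1}(\Phi_k(x))\,\partial_1\phi(x)&=\frac1q\int_0^q\int_{\phi(x)+s}^{x_2}\partial_1\rho_k(x_1,u)\,du\,ds.
\end{align*}
The inner integral is over a segment of length at most $q$. By \eqref{eqn.Flat}, \eqref{eqn.Column}, and $q_k\ge2^k$, it follows that $\partial_2\phi=1+O(2^{-k})$ and $\partial_1\phi=O(2^{-k})$. Hence $\Phi_k$ is $(1+O(2^{-k}))$-BL.

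The compositions $\Phi_k\circ\cdots\circ\Phi_4$ are therefore uniformly BL. Their Jacobians telescope, and by \eqref{eqn.Flat} they converge uniformly to $\rho_4/|W|$. By Lemma \ref{lem.Compact}(i), there is a BL homeomorphism $\Phi$ of $\R^2$ with $J\Phi=\rho_4/|W|$.

\noindent\emph{Conclusion.} We finish with the matching argument of \cite{McMu1998,BuraKlei2002}. Let $Y\subseteq\R^2$ be the image of $Y_\balph(W+t)$ under the linear isomorphism $V_\balph\to\R^2$ which forgets the third coordinate. The point of $Y$ coming from $z=(m,z_3)$ is at bounded distance from $m$. It follows that $\rho_4\,dx=\sum_{y\in Y}\nu_y$, where each $\nu_y$ is a probability measure supported within a uniformly bounded distance of $y$.

Tile the plane by a lattice of squares $S$ of area $1/|W|$. The matrix with entries $\nu_y(\Phi^{-1}(S))$ has all row and column sums equal to $1$, and it has finitely many nonzero entries in each row and column. By Hall's marriage theorem there is a bijection $y\mapsto S_y$ which uses only nonzero entries. The center of $S_y$ is then at bounded distance from $\Phi(y)$. A bijection of bounded displacement between uniformly discrete sets is BL, so $\Phi(Y)$ is BL equivalent to a lattice, and hence so is $Y_\balph(W+t)$.\qed

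\begin{thebibliography}{99}

\bibitem{AdicEtal2016} F.~Adiceam et al., \emph{Open problems and conjectures related to the theory of mathematical quasicrystals}, Arnold Math. J. 2 (2016), 579--592.

\bibitem{AlisCoroGamb2013} J.~Aliste-Prieto, D.~Coronel, J.-M.~Gambaudo, \emph{Linearly repetitive Delone sets are rectifiable}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 275--290.

\bibitem{BaakGrim2013} M.~Baake, U.~Grimm, \emph{Aperiodic Order, Vol. 1}, Cambridge University Press, 2013.

\bibitem{BuraKlei1998} D.~Burago, B.~Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem{BuraKlei2002} D.~Burago, B.~Kleiner, \emph{Rectifying separated nets}, Geom. Funct. Anal. 12 (2002), 80--92.

\bibitem{Coro2026} D.~Coronel, \emph{Bi-Lipschitz rectifiability of codimension-one cut-and-project sets with interval windows}, arXiv:2612.23231.

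\bibitem{CortNava2016} M.~I.~Cortez, A.~Navas, \emph{Some examples of repetitive, nonrectifiable Delone sets}, Geom. Topol. 20 (2016), 1909--1939.

\bibitem{DaviMarsTayl1960} R.~O.~Davies, J.~M.~Marstrand, S.~J.~Taylor, \emph{On the intersections of transforms of linear sets}, Colloq. Math. 7 (1960), 237--243.

\bibitem{ErdoKaku1957} P.~Erd\H{o}s, S.~Kakutani, \emph{On a perfect set}, Colloq. Math. 4 (1957), 195--196.

\bibitem{FuhrEtal2021} G.~Fuhrmann, E.~Glasner, T.~J\"ager, C.~Oertel, \emph{Irregular model sets and tame dynamics}, arXiv:1811.06283.

\bibitem{Grom1993} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group Theory, Vol. 2, Cambridge University Press, 1993.

\bibitem{Hayn2026a} A.~Haynes, \emph{A cut-and-project set which is not bi-Lipschitz equivalent to a lattice}, arXiv:2610.27640.

\bibitem{Hayn2026b} A.~Haynes, \emph{Planar cut-and-project sets with interval windows are bi-Lipschitz equivalent to lattices}, arXiv:2611.26707.

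\bibitem{HaynKellWeis2014} A.~Haynes, M.~Kelly, B.~Weiss, \emph{Equivalence relations on separated nets arising from linear toral flows}, Proc. Lond. Math. Soc. 109 (2014), 1203--1228.

\bibitem{Hirs1976} M.~W.~Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{JageLenzOert2019} T.~J\"ager, D.~Lenz, C.~Oertel, \emph{Model sets with positive entropy in Euclidean cut and project schemes}, arXiv:1605.01167.

\bibitem{KoivLaga2025} H.~Koivusalo, J.~Lagac\'e, \emph{Sharp density discrepancy for cut and project sets: an approach via lattice point counting}, arXiv:2401.01803.

\bibitem{McMu1998} C.~T.~McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem{SmilSolo2026} Y.~Smilansky, Y.~Solomon, \emph{BiLipschitz and bounded displacement equivalence of Delone sets}, arXiv:2609.01763.

\bibitem{Solo2011} Y.~Solomon, \emph{Substitution tilings and separated nets with similarities to the integer lattice}, Israel J. Math. 181 (2011), 445--460.

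\bibitem{Yocc1995} J.-C.~Yoccoz, \emph{Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle}, Ast\'erisque 231 (1995), 89--242.

\end{thebibliography}

\end{document}
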